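\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\List}{\mathrm{List}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\weak}{\textsc{weak}}
\newcommand{\strg}{\textsc{strong}}
\newcommand{\echo}{\textsc{echo}}
\newcommand{\ready}{\textsc{ready}}

\begin{document}

\title{Optimal Validated Asynchronous Agreement without Cryptography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multi-valued validated Byzantine agreement, in which $n$ parties on an
asynchronous network must agree on an $\ell$-bit value that satisfies a public
predicate. In the usual common-coin model, we give a protocol that tolerates
$t<n/3$ adaptive corruptions and uses, in expectation, $O(n\ell+n^2)$ bits,
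$O(n^2)$ messages and $O(1)$ time. It uses no cryptography, never errs, and
outputs the input of an honest party with constant probability. Komatovic, Neu
and Roughgarden asked whether optimal resilience and optimal complexity can be
achieved together using only hash functions. Our result shows that they can,
and that the hash functions are not needed.

The obstacle is that at resilience $n/3$ the quorum that stores an encoded value
and the quorum that is asked for it may share just one honest party. Among
\emph{three} quorums, however, some two share a linear number of honest parties.
We exploit this by electing two leaders in succession and list-recovering their
values from a code of large distance.
\end{abstract}

\section{Introduction}

Multi-valued validated Byzantine agreement (MVBA) is the task of agreeing on a
long value that passes a public validity test. Each of $n$ parties proposes a
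valid $\ell$-bit value, up to $t$ parties are corrupted, and messages may be
delayed arbitrarily. Unlike in ordinary agreement, the parties may not fall back
on a default output when their proposals differ. The problem was defined by
Cachin, Kursawe, Petzold and Shoup~\cite{CKPS}, and it is the usual core of
asynchronous state-machine replication and distributed key generation. Since
deterministic solutions are impossible~\cite{FLP}, it is customary to give the
parties a common coin~\cite{Rabin} and to measure the cost of everything else.
The target is resilience $t<n/3$, constant expected time and $O(n\ell+n^2)$ bits.
Here $n\ell$ is the cost of telling everyone the outcome, and $n^2$ messages are
needed even for binary agreement against an adaptive adversary that can remove
messages in transit~\cite{ACD}.

With threshold signatures of length $\lambda$, a sequence of
papers~\cite{CKPS,AMS,Dumbo} reached $O(n\ell+\lambda n^2)$ bits at optimal
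resilience and time. Protocols that use only hash functions, or no cryptography,
come in two kinds. Those of the first kind give up resilience. Using hashes of
length $\lambda$, constant time and $O(n\ell+\lambda n^2\log n)$ bits were
obtained for $t<n/5$ by Feng, Lu, Mai and Tang~\cite{HMVBA}. Komatovic, Neu and
Roughgarden~\cite{KNR} extended this to $t<n/4$, and to $t<(1/3-\epsilon)n$ with
a random oracle. Chen~\cite{Ocior} obtained constant time and $O(n\ell+n^2\log n)$
bits for $t<n/5$ without cryptography. Those of the second kind tolerate $t<n/3$
and pay elsewhere. The protocols of~\cite{FIN,SQ} send a cubic number of bits.
The hash-based protocol of Feng, Lu and Tang~\cite{FLT} has a statistical
security parameter $\kappa$, and takes $O(\kappa n^2)$ messages and
$O(\log\kappa)$ time (see~\cite[Table~1]{KNR}). Chen's error-free
protocol~\cite{Ocior} takes $O(n\ell\log n+n^2)$ bits and $O(\log n)$ time.
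The central question posed in~\cite{KNR} is whether a hash-based protocol can
have optimal resilience and optimal complexity against an adaptive adversary.

We answer this question affirmatively, with a protocol that uses no cryptography
at all (Theorem~\ref{thm:main}). As in~\cite{Dumbo,HMVBA,KNR}, every party first
hands out one symbol of an encoding of its value to each party. The coin then
elects a leader, and the parties try to read the leader's value back. The
adversary will corrupt the leader at once, so only symbols that are already
stored can be relied on. When $n=3t+1$, the leader can wait for only $2t+1$
parties to store its symbols, and a reader can wait for only $2t+1$ replies.
These two quorums may have a single honest party in common, and one symbol is
of no use.

Our starting observation is that three quorums cannot all be nearly disjoint in
this sense. We elect two leaders, one after the other. We arrange that the quorum
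from which the second leader tried to read the first value is also a quorum that
stores the second value. If that reading failed, the two storing quorums cover
most of the honest parties between them, and so \emph{every} later reader
recovers one of the two values. A waiting rule ensures that, when the second
coin is tossed, either many parties have failed to read the first value, or most
honest parties already know it. Without cryptography a reader cannot tell the
elected values from valid values planted by the adversary. But a code of large
distance allows only constantly many candidates in total, and we show how to
agree on a set of candidates (Theorem~\ref{thm:short}). The output is a random
member of this set.

Several ingredients are borrowed. Cutting the candidates down to a constant
number appears in~\cite{MR,COOL,KNR}. Our way of relaying code symbols comes
from~\cite{COOL,DXR}, and we combine it with Bracha's amplification
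rule~\cite{Bracha}. Codes over small alphabets and list decoding have been used
for ordinary agreement on long values~\cite{MW,ABEL}. Waiting for a quorum to
hold identical sets goes back to~\cite{ABDPR}, and selecting a finished instance
by parallel binary agreements goes back to~\cite{BKR}. The new part is the pair
of elections and the waiting rule between them. The result is asymptotic: our
constants are very large, and we have not tried to reduce them.

\paragraph{Organization.}
Section~\ref{sec:def} fixes the model and states the results.
Section~\ref{sec:poll} shows how to count votes for long values while sending
only code symbols. Section~\ref{sec:short} contains the main protocol and its
analysis, and Section~\ref{sec:mvba} derives MVBA from it.

\section{Definitions and Main Results}
\label{sec:def}

The parties are $[n]=\{1,\ldots,n\}$, with $n\ge4$. We take
$t=\lceil n/3\rceil-1$, so that
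\[
t<n/3\le t+1\le n-2t \qquad\mbox{and}\qquad n-2t>n/3 .
\]
Every two parties share an authenticated channel. The adversary is
computationally unbounded and sees all messages and states. It schedules the
messages, and it chooses the inputs and the moments at which the parties start.
It may corrupt up to $t$ parties at moments of its choice, and may then delete
their undelivered messages.

A party is \emph{honest} at a given moment if it has not yet been corrupted. We
write $H$ for the set of parties that are never corrupted in the execution under
discussion, so $|H|\ge n-t>2t$. Our claims that do not concern progress hold for
finite executions as well. To apply such a claim to the parties that are honest
at some moment, we \emph{cut} the execution at that moment.

Messages between members of $H$ are eventually delivered, in any order. Time is
normalized so that each takes at most one unit, and local steps take none.
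Messages for a protocol instance are buffered until the recipient starts it, and
a party keeps following the rules of an instance after it outputs. The
\emph{latency} of an instance is the time from the last start by a member of $H$
until all of $H$ have output. (It is zero if they all output earlier, or if one
of them never starts.) Communication counts everything that parties send while
honest.

\begin{definition}[Coin]
Let $0<\rho\le1$. An instance of a \emph{$\rho$-coin} is tossed, independently of
the past, when an honest party first requests it. With probability $\rho$ the
toss is \emph{good}: a uniform $L\in[n]$ is drawn, and every request is answered
by $L$. Otherwise the adversary chooses each party's answer in $[n]$. The
adversary learns the outcome immediately. A party is answered only after its own
request, and all of $H$ are answered within one time unit after all of $H$ have
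made their requests.
\end{definition}

The ideal coin assumed in~\cite{KNR,Ocior} corresponds to $\rho=1$. As in those
papers, the cost of implementing the coin is not counted. Throughout, $\rho$ is a
fixed constant.

A \emph{value} is a string in $\{0,1\}^\ell$. A fixed predicate, which the
parties use as an oracle, says which values are \emph{valid}. An \emph{honest
input} is the input of a party that was honest when it started. Honest inputs
are valid.

\begin{definition}[MVBA]
An \emph{error-free MVBA protocol} has the following properties. In every
execution, all members of $H$ that output do so with the same value, and this
value is valid. If all members of $H$ start, then with probability one they all
output. The protocol has \emph{quality} $q$ if, in that case, the output is an
honest input with probability at least $q$.
\end{definition}

\begin{theorem}
\label{thm:main}
Given a $\rho$-coin, there is an error-free MVBA protocol for $t<n/3$ with
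quality $\Omega(1)$. In expectation it has latency $O(1)$, uses $O(1)$ coins, and
sends $O(n^2)$ messages with $O(n\ell+n^2)$ bits in total. Each local step takes
time polynomial in $n$ and $\ell$.
\end{theorem}

The proof is in Section~\ref{sec:mvba}.

\paragraph{Binary agreement.}
The parity of a $\rho$-coin is a weak binary coin: each of the two bits is the
common answer with probability at least $\rho/3$. We may therefore use the
following known result, which needs neither cryptography nor private channels.

\begin{proposition}[\cite{MMR,ABY}]
\label{prop:ba}
Given a $\rho$-coin, there is a protocol $\BA$ for $t<n/3$ with one-bit inputs
such that, in every execution, all members of $H$ that output do so with the same
bit, and this bit is the input of a member of $H$. In expectation it has latency
$O(1)$, uses $O(1)$ coins, and sends $O(n^2)$ messages and bits.
\end{proposition}

When a member of $H$ outputs $b$, some member of $H$ has \emph{already} input
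$b$, since otherwise the adversary could give all remaining parties the input
$1-b$. Each instance below uses fresh coins, and the adversary can simulate the
rest of the system. Thus the bounds on expectations also hold conditioned on the
history before the instance begins.

\paragraph{Shortlists.}
Most of the work goes into agreeing on a small set of values. From now on
$K=2^{17}$.

\begin{theorem}
\label{thm:short}
There is a protocol, in which each party starts with a valid value and outputs a
possibly empty set of values, with the following properties.
\begin{enumerate}
\item In every execution, all members of $H$ that output do so with the same set,
and it consists of at most $K$ valid values.
\item With probability at least $(\rho/12)^2$, every set that a party outputs
while honest contains an honest input.
\item The expected latency is $O(1)$. The protocol uses two coins and $K+1$
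instances of $\BA$. Apart from these, each honest party sends each party $O(1)$
messages of $O(\ell/n+1)$ bits. Local steps take polynomial time.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:short}.

\section{Voting with Code Symbols}
\label{sec:poll}

\subsection{The Code}

Let $\eta=1/(3K^2)$. We first recall the standard reason why codes of large
distance have short lists.

\begin{lemma}
\label{lem:count}
Consider a code of length $N$ in which distinct codewords agree in at most
$\eta N$ positions. Let $Y_1,\ldots,Y_N$ be sets of at most $a$ symbols each,
where $1\le a\le3K$, and let $g\in\{12,26\}$. Then at most $2ga$ codewords $c$
satisfy $c_j\in Y_j$ for at least $N/g$ positions $j$.
\end{lemma}

\begin{proof}
Suppose there are $2ga+1$ such codewords. Each agrees with one of the others in
at most $2ga\eta N\le N/(2g)$ positions, because $4g^2a\eta\le4g^2/K\le1$. So each
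accounts for at least $N/(2g)$ pairs $(j,c_j)$ with $c_j\in Y_j$ that belong to
none of the others. This gives more than $aN\ge\sum_j|Y_j|$ pairs, a
contradiction.
\end{proof}

Given an encoding $E:\{0,1\}^\ell\to\Sigma^n$ with coordinates $E_j$, we say that
a value $v$ \emph{matches} a set $Y_j\subseteq\Sigma$ attached to position (or
party) $j$ if $E_j(v)\in Y_j$. For $Y=(Y_j)_j$, let $\List(Y)$ be the set of
values that match at least $n/12$ of the $Y_j$. Missing sets are treated as
empty.

\begin{lemma}
\label{lem:code}
There is an encoding $E$ with symbols of $O(\ell/n+1)$ bits under which distinct
values agree in at most $\eta n$ positions. If all $|Y_j|\le a\le3K$, then
$|\List(Y)|\le24a$. Both $E$ and such lists can be computed in time polynomial in
$n$ and $\ell$.
\end{lemma}

\begin{proof}
The bound on the list will follow from Lemma~\ref{lem:count}. For $n$ below any
fixed constant we may take $E_j(v)=v$. For large $n$ we use a routine
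concatenation. Let $m=\lceil\log_2n\rceil$ and $N=\lfloor n/m\rfloor$, and let $F$
be the field of size $2^m$. Fix an alphabet $\Gamma$ of size $4^{3/\eta}$. At most
$2^m|\Gamma|^{m-\eta m/3}=|\Gamma|^m/2^m$ words of $\Gamma^m$ agree with a given
word in more than $\eta m/3$ positions. Hence a greedy search finds, in polynomial
time, an inner code $F\to\Gamma^m$ with pairwise agreement at most $\eta m/3$.
Concatenate it with the Reed--Solomon code over $F$ of length $N$ and dimension
$k=\lfloor\eta N/3\rfloor$, and pad to length $n$. The result encodes
$km=\Omega(n)$ bits, with pairwise agreement at most $km+\eta Nm/3+m\le\eta n$.

A codeword with $n/12$ matches has at least $Nm/13$ of them outside the padding.
It therefore has at least $m/26$ matches in each of at least $N/26$ blocks. By
Lemma~\ref{lem:count}, in each block at most $156K$ field elements have that many
matches, and we find them by exhaustive search. The algorithm of Guruswami and
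Sudan~\cite{GS}, given $M$ points of $F^2$, lists all polynomials of degree less
than $k$ through more than $\sqrt{kM}$ of them, in time polynomial in $M$ and
$|F|$. Since $\sqrt{156KNk}<N/26$, it finds our codeword.

To encode $\ell$ bits, split them into $\lceil\ell/(km)\rceil$ pieces, encode each
piece, and let $E_j$ be the tuple of $j$th symbols. This preserves the bound on
agreement. We compute the list for the first $i+1$ pieces by filtering the product
of the lists for the first $i$ pieces and for the next piece, each taken with
respect to the projections of the $Y_j$. All these lists have size at most $24a$.
\end{proof}

\subsection{Polls}

A \emph{ballot} is a set of at most $K$ values. For a ballot $B$ with elements
$v_1<\cdots<v_k$ in lexicographic order, let $E_j(B)=(E_j(v_1),\ldots,E_j(v_k))$.
We identify a value $v$ with the ballot $\{v\}$. Here and later, malformed
messages are ignored, and no party repeats a message.

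\begin{quote}
{\bf Poll:}
\begin{enumerate}
\item To \emph{vote} for $B$, send $E_j(B)$ to each party $j$.
\item Keep the first $K$ distinct tuples from each sender. When a tuple $s$ has
come from $t+1$ parties, send $(\weak,s)$ to all. When it has come from $n-t$
parties, send $(\strg,s)$ to all.
\item Keep the first $3K$ messages of each of these two types from each sender.
\emph{See $B$ weakly} when $(\weak,E_j(B))$ has come from $n-t$ parties $j$.
\emph{See $B$ strongly} when $(\strg,E_j(B))$ has come from $n-t$ parties $j$.
\end{enumerate}
\end{quote}

An honest party relays at most $nK/(t+1)\le3K$ tuples of each type, so Step~3
never discards its messages. Step~3 takes polynomial time, since each element of
$B$ lies in the list of the corresponding coordinate of the received tuples.

The next lemma says that, as long as few values are in circulation, a poll counts
votes exactly. No slack in the resilience is needed.

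\begin{lemma}
\label{lem:poll}
\begin{enumerate}
\item[(a)] Suppose that up to some moment all ballots voted for by members of $H$
are subsets of one set $W$ of at most $K$ values. If a member of $H$ then sees $B$
weakly, some member of $H$ has voted for $B$. If it sees $B$ strongly, all but at
most $t$ members of $H$, and so at least $t+1$, have voted for $B$.
\item[(b)] Suppose that each member of $H$ votes for at most $K$ ballots, and that
all have started by time $T$. If $t+1$ of them have voted for $B$ by time $T$, then
all see $B$ weakly by time $T+2$. If all have voted for $B$ by time $T$, then all
see it strongly by time $T+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $j$ \emph{clean} if $E_j(v)\ne E_j(w)$ for all $v\in B$ and
$w\in W\setminus\{v\}$. At most $K^2\eta n=n/3$ positions are not clean. At least
$n-2t>n/3$ of the $n-t$ senders in Step~3 are in $H$, so one of them is a clean
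$j\in H$. If $B'\subseteq W$ and $E_j(B')=E_j(B)$, then $B'$ and $B$ have the same
size, and cleanness makes them equal element by element. So every member of $H$
that sent $E_j(B)$ to $j$ voted for $B$. Party $j$ received this tuple from $t+1$
parties in the weak case, and from all but at most $t$ parties in the strong case.
This proves (a).

For (b), every $j\in H$ relays $E_j(B)$ with the relevant type by time $T+1$, and
$|H|\ge n-t$.
\end{proof}

\section{Agreeing on a Shortlist}
\label{sec:short}

\subsection{The Protocol}

We describe the protocol for party $i$ with input $x_i$. It has three parts, which
run concurrently from the moment $i$ starts. It uses separate polls $P$, $P'$ and
$R_k,R'_k$, and agreements $\BA_k$, for $0\le k\le K$.

The first part produces candidates. Its last step refers to \emph{certified}
values, which are defined by the second part.

\begin{quote}
{\bf Stages:} Send the \emph{share} $E_j(x_i)$ to each party $j$. Keep the first
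share received from each party. Then do the following for $r=0,1,2$ in order.
\begin{enumerate}
\item If $r\ge1$, request coin $r$ and wait for the answer. Let $Y_i^r$ be the set
of shares that $i$ now holds from the parties named in its answers to coins
$1,\ldots,r$. Thus $Y_i^0=\emptyset$ and $|Y_i^r|\le2$.
\item Send $Y_i^r$ to each party $d$ whose share has arrived. For every other $d$,
send it if and when $d$'s share arrives; meanwhile, go on.
\item Wait for sets $Y_j^r$ from $n-t$ parties $j$, and call this set of parties
$Q_i^r$. Send to all the \emph{stage-$r$ report}
\[
Z_i^r=\{E_i(v): v\in\List((Y_j^r)_{j\in Q_i^r})\}.
\]
\item (Gate $r$.) Call a value \emph{$r$-popular} if it is valid and matches at
least $n/12$ of the stage-$r$ reports received so far. Wait until the following
holds for every set $U$ of at most two values that are $r$-popular and not
certified, including $U=\emptyset$: at least $n/2$ of the received stage-$r$
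reports are matched by no member of $U$.
\end{enumerate}
\end{quote}

By Lemma~\ref{lem:code}, an honest report has at most $48$ symbols. For each sender
and stage, a party keeps only the first set with at most two symbols and the first
report with at most $48$. Hence at most $24\cdot48=1152$ values ever become
$r$-popular at a given party, and at most $3456$ over the three stages. Note the
effect of Step~2: every $j\in Q_d^r\cap H$ holds $d$'s share by the time $d$ sends
its report.

The second part turns the local candidates into sets $A_i$, initially empty, that
converge to a common set. A party keeps the first $3456$ echoes from each sender.

\begin{quote}
{\bf Pool:}
\begin{enumerate}
\item When $v$ becomes $r$-popular for some $r$, whatever the current stage, send
$(\echo,E_i(v))$ to all.
\item Vote for $v$ in $P$ if $v$ is valid and $(\echo,E_j(v))$ has come from $n-t$
parties $j$. Also vote for $v$ in $P$ on seeing it weakly in $P$.
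\item On seeing $v$ strongly in $P$, add $v$ to $A_i$ and vote for $v$ in $P'$.
\item Regard $v$ as \emph{certified} once $v\in A_i$ and $v$ is seen strongly in $P'$.
\end{enumerate}
\end{quote}

The third part agrees on one of the sets that occur along the way. The size of the
set serves as its name.

\begin{quote}
{\bf Choice:}
\begin{enumerate}
\item On passing gate $2$, and whenever $A_i$ grows afterwards, vote for $A_i$ in
$R_{|A_i|}$.
\item Vote for $B$ in $R'_k$ on seeing $B$ strongly in $R_k$ or weakly in $R'_k$.
On seeing $B$ strongly in $R'_k$, \emph{fill slot $k$} with $B$.
\item On filling slot $k$, give input $1$ to $\BA_k$, unless it already has an
input. When any of the agreements outputs $1$, give input $0$ to all that have no
input yet.
\item When all the agreements have output, take the least $k$ for which $\BA_k$
output $1$. Wait until slot $k$ is filled, and output its content.
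\end{enumerate}
\end{quote}

\subsection{Consistency and Progress}

In statements about time we assume that all of $H$ have started by time $T_0$, and
that $T\ge T_0$.

\begin{lemma}
\label{lem:pool}
\begin{enumerate}
\item[(a)] There is a set $W$ of at most $K$ valid values that contains $A_i$ for
every $i\in H$, and contains every value voted for in $P$ or $P'$ by a member of $H$.
\item[(b)] If $v\in A_i$ at time $T$ for some $i\in H$, then $v\in A_j$ at time $T+4$
for all $j\in H$.
\item[(c)] If a valid $v$ matches at least $n/12$ of the stage-$r$ reports sent by
members of $H$ by time $T$, then all of $H$ certify $v$ by time $T+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in H$, let $X_j$ be the set of symbols that $j$ echoes during the execution.
Let $W$ consist of the valid values in $\List((X_j)_{j\in H})$. Then
$|W|\le24\cdot3456\le K$. We show by induction on the order of events that members
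of $H$ vote in $P$ only for values in $W$. A vote caused by $n-t$ echoes is for a
valid value that matches at least $n-2t\ge n/12$ of the $X_j$. A vote caused by
seeing $v$ weakly repeats an earlier vote of a member of $H$, by
Lemma~\ref{lem:poll}(a). The same lemma shows that values seen strongly in $P$ lie
in $W$. This proves (a), and so both parts of Lemma~\ref{lem:poll} apply to $P$
and $P'$.

In (b), at least $t+1$ members of $H$ have voted for $v$ in $P$ by time $T$. So all
of $H$ see $v$ weakly and vote for it by $T+2$, and see it strongly by $T+4$.

In (c), all of $H$ echo $v$ by $T+1$ and vote for it in $P$ by $T+2$. They add it to
their sets and vote for it in $P'$ by $T+4$, and certify it by $T+6$.
\end{proof}

\begin{lemma}
\label{lem:slot}
Suppose that a member of $H$ fills slot $k$ with $B$. Then all but at most $t$
members of $H$ have voted for $B$ in $R_k$. Moreover $B\subseteq W$, and no member
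of $H$ fills slot $k$ with another set. If this happens by time $T$, then all of $H$
fill slot $k$ by time $T+4$.
\end{lemma}

\begin{proof}
Since $A_i$ only grows, each $i\in H$ votes at most once in $R_k$, and its ballot is
a subset of $W$. By Lemma~\ref{lem:poll}(a), a ballot that a member of $H$ sees
strongly in $R_k$ has the votes of all but at most $t$ members of $H$. As $|H|>2t$,
there is at most one such ballot. By induction on the order of events, using
Lemma~\ref{lem:poll}(a) again, members of $H$ vote in $R'_k$ only for this ballot,
and only after one of them has seen it strongly in $R_k$. Filling the slot with $B$
requires $t+1$ votes for $B$ in $R'_k$ from members of $H$, so $B$ is this ballot.
The last claim follows as in Lemma~\ref{lem:pool}(b).
\end{proof}

\begin{lemma}
\label{lem:gate}
Whatever the coins return, all of $H$ pass gate $2$ by time $T_0+24$.
\end{lemma}

\begin{proof}
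Suppose that all of $H$ have entered stage $r$ by time $T$. By $T+1$ they have their
coin answers and each other's shares, so by $T+2$ they have all sent their reports.
Consider a member of $H$ at time $T+8$. It has received all these reports. By
Lemma~\ref{lem:pool}(c), each valid value that it has not certified matches fewer
than $n/12$ of them. So for any set $U$ considered at the gate, at least
$|H|-n/6>n/2$ reports are matched by no member of $U$. Hence all of $H$ pass gate
$r$ by time $T+8$.
\end{proof}

\subsection{Three Quorums}

We come to the main step, which shows that the adversary cannot keep the honest
inputs out of the agreed set.

\begin{lemma}
\label{lem:three}
With probability at least $(\rho/12)^2$, every set that a party outputs while honest
contains an honest input.
\end{lemma}

\begin{proof}
We first record what passing a gate implies. We then define an event that depends on
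the two coins, and show in two cases that it yields the conclusion.

\paragraph{What a gate guarantees.}
Suppose that an honest party passes gate $r$. Let $U$ be any set of at most two valid
values that it has not certified at that moment. Then
\begin{equation}
\label{eq:gate}
\mbox{at least } \frac n2-|U|\cdot\frac n{12}
\mbox{ of its received stage-$r$ reports are matched by no member of } U.
\end{equation}
Indeed, the gate condition applies to the set of $r$-popular members of $U$, and each
other member matches fewer than $n/12$ reports.

\paragraph{The two elections.}
Let $\tau_1$ be the moment at which coin $1$ is tossed. The party requesting it has
passed gate $0$, so it has at least $n/2$ stage-$0$ reports. Let $G_1$ consist of
those senders that are honest at $\tau_1$. Then $|G_1|\ge n/2-t>n/12$, and $G_1$ is
determined before the toss. So with probability at least $\rho/12$ the toss is good
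and returns some $L_1\in G_1$. Suppose it does, and let $x$ be the input of $L_1$.

Let $\tau_2$ be the later moment at which coin $2$ is tossed, and let $p$ be the party
requesting it. If $p$ has certified $x$ by then, put $G_2=[n]$. Otherwise let $G_2$
consist of the parties that are honest at $\tau_2$ and have sent a stage-$1$ report
that $x$ does not match. Since $p$ has passed gate $1$, (\ref{eq:gate}) gives
$|G_2|\ge5n/12-t>n/12$. In both cases $G_2$ is determined before the toss. So with
conditional probability at least $\rho/12$ the toss is good and returns some
$L_2\in G_2$.

By Lemma~\ref{lem:slot}, no honest party outputs before both coins are tossed, and so
the conclusion is vacuous if one of them never is. It remains to prove the conclusion
when both tosses are good, with $L_1\in G_1$ and $L_2\in G_2$. Let an honest party
output $B$, and cut the execution at that moment, so that this party is in $H$. By
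Lemma~\ref{lem:slot} there is a $k$ such that
\begin{equation}
\label{eq:voters}
\mbox{all but at most $t$ members of $H$ voted for $B$ in $R_k$, each after passing gate $2$.}
\end{equation}
In particular, all these votes were cast after $\tau_2$.

\paragraph{Case 1: $p$ has certified $x$ by $\tau_2$.}
Apply Lemma~\ref{lem:poll}(a) to $P'$ in the execution cut at $\tau_2$. All but at
most $t$ of the parties $j$ that are honest at $\tau_2$ have $x\in A_j$ at that
moment. The same is then true of the subset $H$. Since $|H|>2t$, one of these members
of $H$ is among the voters in (\ref{eq:voters}). Its ballot contains $x$, so $x\in B$.

\paragraph{Case 2: $p$ has not certified $x$ by $\tau_2$.}
Here $L_2$ is honest at $\tau_2$. Let $y$ be its input. We claim that every stage-$2$
report sent by a party $d\in H$ is matched by $x$ or by $y$. Consider
\[
Q_1=Q_{L_1}^0\cap H,\qquad Q_2=Q_{L_2}^1\cap H,\qquad Q_3=Q_d^2\cap H .
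\]
Each of these sets has at least $|H|-t$ elements. By inclusion--exclusion,
\begin{equation}
\label{eq:three}
|Q_1\cap Q_2|+|Q_1\cap Q_3|+|Q_2\cap Q_3|\ \ge\ 3(|H|-t)-|H|\ \ge\ 2n-5t\ >\ n/3 .
\end{equation}
Every $j\in Q_1$ received its share from $L_1$ before $\tau_1$, while $L_1$ was honest,
so this share is $E_j(x)$. Its answer to coin $1$ is $L_1$ and comes no earlier than
$\tau_1$. Hence $x$ matches $Y_j^1$ and $Y_j^2$ whenever these sets are defined. In the
same way, $y$ matches $Y_j^2$ for every $j\in Q_2$ that defines it.

Since $x$ does not match the stage-$1$ report of $L_2$, it was not in the list from
which that report was made. Therefore $|Q_1\cap Q_2|<n/12$. By (\ref{eq:three}), one of
$Q_1\cap Q_3$ and $Q_2\cap Q_3$ has more than $n/8$ elements. So $x$ or $y$ is in $d$'s
stage-$2$ list, which proves the claim.

Now take any voter in (\ref{eq:voters}). If it had certified neither $x$ nor $y$ on
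passing gate $2$, then by (\ref{eq:gate}) it would have had at least $n/3>t$ stage-$2$
reports matched by neither. One of them would come from $H$, contradicting the claim.
A party's certified values lie in its set $A_i$, so $B$ contains $x$ or $y$. Both are
honest inputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The agreements cannot all output $0$, because a member of $H$ gives an input $0$ only
after some agreement has output $1$ to it. All members of $H$ choose the same $k$, so
Item~1 follows from Lemma~\ref{lem:slot}. Item~2 is Lemma~\ref{lem:three}.

There are $O(1)$ polls, and an honest party votes at most $K$ times in each, by the
proofs of Lemmas~\ref{lem:pool} and~\ref{lem:slot}. It also sends each party $O(1)$
shares, sets, reports, echoes and relays. Every message has $O(1)$ symbols. All the
sets of values that a party has to find are obtained from lists as in
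Lemma~\ref{lem:code}. This gives the bounds on communication and computation.

It remains to bound the latency. Let $T_1=T_0+24$, and let $A(T)$ be the union of the
sets $A_i$, $i\in H$, at time $T$. This union grows at most $K$ times. So
$A(T)=A(T+4)$ for some $T\in\{T_1,T_1+4,\ldots,T_1+4K\}$. By Lemma~\ref{lem:pool}(b),
at time $T+4$ every $i\in H$ has $A_i=A(T)$. By Lemma~\ref{lem:gate}, each has voted
for this set in $R_k$, where $k=|A(T)|$. Hence all of $H$ fill slot $k$ by time
$T_2=T_1+4K+8$.

If no member of $H$ has given input $0$ to $\BA_k$ by time $T_2$, then all have given
it input $1$. Otherwise some $\BA_{k'}$ has output $1$ to a member of $H$ by time $T_2$.
Then a member of $H$ has filled slot $k'$, and all do so by $T_2+4$. Either way, by
time $T_2+4$ there is an agreement that has inputs from all of $H$ and can only
output~$1$.

Let $D$ be the sum of the latencies of the $K+1$ agreements, so $\mathbf{E}[D]=O(1)$.
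By time $T_2+4+D$ all of $H$ have given inputs to all the agreements, and by
$T_2+4+2D$ they have all the outputs. By then a member of $H$ has filled the chosen
slot, and four units later all have.
\end{proof}

\section{From Shortlists to Validated Agreement}
\label{sec:mvba}

We repeat the shortlist protocol until it returns a nonempty set. Any fixed member of
this set would do as the output, but to obtain constant quality we pick a random one.

\begin{quote}
{\bf Validated Agreement:}
\begin{enumerate}
\item Run successive instances of the shortlist protocol with input $x_i$, until one
outputs a nonempty set $S$.
\item Send $\ready$ to all, and wait for $\ready$ from $n-t$ parties.
\item Repeat $17$ times: request a fresh coin, give the parity of the answer to a fresh
instance of $\BA$, and wait for its output. Read the $17$ outputs as an integer
$b\in\{0,\ldots,K-1\}$.
\item Output the element of $S$ of lexicographic rank $b \bmod |S|$, counting from zero.
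\end{enumerate}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:short} and Proposition~\ref{prop:ba}, the members of $H$ obtain the
same $S$ and the same $b$, and all elements of $S$ are valid. So agreement and validity
hold in every execution.

Let $\gamma=(\rho/12)^2$. An honest party starts instance $m+1$ of the shortlist
protocol only if it has output $\emptyset$ in instance $m$. Given the history up to the
first honest start of instance $m$, this has probability at most $1-\gamma$. So instance
$m$ is started by an honest party with probability at most $(1-\gamma)^{m-1}$. Given the
same history, it has expected latency $O(1)$ and uses $O(1)$ coins and $O(n^2)$ messages
in expectation. With instance numbers attached, these messages have
$O(n\ell+n^2\log(m+1))$ bits in expectation. Summing over $m$ gives the claimed bounds
for Step~1. Steps~2 and~3 add $O(1)$ latency, $O(1)$ coins and $O(n^2)$ messages and
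bits in expectation. In particular, all of $H$ output with probability one.

For the quality, consider the first moment at which an honest party completes Step~2.
In the execution cut there, all honest parties that have sent $\ready$ hold the same set
$S$. At least $n-2t$ of them are never corrupted. So $S$ is the set from which the output
is drawn, and it is determined before any coin of Step~3 is tossed. By
Theorem~\ref{thm:short}, applied to the first instance, $S$ contains an honest input with
probability at least $\gamma$. In that case fix the rank of one such input. Each coin of
Step~3 is good, with parity equal to the corresponding bit of this rank, with conditional
probability at least $\rho/3$. When this happens, all of $H$ give that bit to the
agreement, which outputs it. The quality is therefore at least $\gamma(\rho/3)^{17}$.
\end{proof}

Some definitions of MVBA also ask that, when nobody is corrupted, the output always be
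one of the inputs. With the ideal coin ($\rho=1$) our protocol has this property. In each
instance the sets $Y_j^r$ then contain only symbols of the two elected inputs, and any
other value matches at most $2\eta n<n/12$ of them. The same is therefore true of the
reports, and then of the echoes, so $W$ contains only elected inputs.

\end{document}
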